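\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\TT}{\mathbf{TT}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{On the structure of generic subshifts of prescribed entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $h\ge0$, let $\T_h$ and $\TT_h$ be the closures in the Hausdorff metric of the transitive and of the totally transitive subshifts of entropy greater than $h$. Pavlov and Schmieding described generic subshifts in these spaces when $h=0$. We extend their description to every $h$, and we determine exactly which values the word complexity of a generic subshift takes infinitely often.

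In particular, if $f\colon\N\to\N$ is subexponential and $f(n)-n\to\infty$, then a generic subshift in $\T_0$ or $\TT_0$ has exactly $f(n)$ words of length $n$ for infinitely many $n$. This proves a sharp form of a statement conjectured by Pavlov and Schmieding. For every $h$, a generic subshift in $\T_h$ is Toeplitz and strongly orbit equivalent to the universal odometer. A generic subshift in $\TT_h$ has trivial mapping class group and an explicit dimension group of rank two, and it is Bernoulli when $h>0$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{subshift} is a nonempty compact set $X\subset\Z^\Z$ with $\sigma X=X$, where $\sigma$ is the shift. Its \emph{word complexity} $c_X(n)$ is the number of $n$-letter words occurring in its points. The subshifts form a Polish space $\Sp$ under the Hausdorff metric, in which two subshifts are close when they have the same words of some large length. A property is \emph{generic} in a closed subspace of $\Sp$ if it holds on a residual subset of that subspace.

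Hochman \cite{Ho} studied generic transitive and totally transitive homeomorphisms of the Cantor set. For subshifts, Frisch and Tamuz \cite{FT} showed that entropy exactly $h$ is generic among those of entropy at least $h$. Pavlov and Schmieding \cite{PS} gave a detailed description of generic subshifts in the closure $\overline{\T'}$ of the infinite transitive subshifts and in the closure $\overline{\TT'}$ of the infinite totally transitive ones. Later work has refined the Toeplitz structure in $\overline{\T'}$ \cite{GLPS}, and has treated other groups \cite{DMT} and Smale spaces \cite{FC}.

The description in \cite[Theorems 1.3 and 1.4]{PS} concerns zero entropy only, and its information on complexity is partial. In both spaces, $c_X(n)$ is generically less than $n+g(n)$ infinitely often, for any given increasing unbounded $g$. In $\overline{\T'}$ it also has every linear, polynomial and stretched exponential growth rate along a subsequence. The same is conjectured for $\overline{\TT'}$ in \cite[Section 6.2]{PS}. We replace these statements with necessary and sufficient conditions on the exact values of $c_X$, and we treat all entropies at once.

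For $h\ge0$, let $\T_h$ be the closure of the set of transitive subshifts of entropy greater than $h$, and define $\TT_h$ likewise with totally transitive subshifts. Then $\T_0=\overline{\T'}$ and $\TT_0=\overline{\TT'}$ (Lemma~\ref{spaces}). For $P\subset\N^2$, put
\[
\Sp_P=\{X\in\Sp \mid (n,c_X(n))\in P\text{ for infinitely many }n\}.
\]
For $K\in\N$, let $R_h(K)$ be the set of pairs $(n,m)\in\N^2$ with $n\ge K$ and
\[
n+K\le m\le e^{n/K}\quad\text{if }h=0,\qquad\quad
Ke^{hn}\le m\le e^{(h+1/K)n}\quad\text{if }h>0.
\]
These sets decrease as $K$ grows.

\begin{theorem}\label{mainT}
Let $h\ge0$. The following hold for a generic subshift $X$ in $\T_h$.
\begin{enumerate}
\item $X$ is a uniquely ergodic Toeplitz subshift of entropy $h$, and the universal odometer is a factor of it (Theorems~\ref{strict}, \ref{region} and~\ref{toeplitz}).
\item $X$ and the universal odometer are strongly orbit equivalent (Theorem~\ref{toeplitz}).
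\item If $h>0$, then $X$ is measurably isomorphic to the product of the universal odometer and the Bernoulli shift of entropy $h$ (Theorem~\ref{bernT}).
\item Every automorphism of $X$ is a power of $\sigma$, and $X$ has trivial mapping class group (Theorem~\ref{aut} and Corollary~\ref{mcg}).
\item For each $K$, we have $(n,c_X(n))\in R_h(K)$ for all large $n$ (Theorem~\ref{region}).
\end{enumerate}
Moreover, $\Sp_P$ is residual in $\T_h$ if and only if, for all $K,d\in\N$ and $\theta\in\Z$, there is $(n,m)\in P\cap R_h(K)$ such that $\gcd(n-\theta,d)$ divides $m$ (Theorem~\ref{lawT}).
\end{theorem}

For $h=0$, items (1), (2), (4) and (5) are due to \cite{PS}. The final assertion is new for every $h$. It shows that, apart from size, the only obstruction to prescribing the complexity is a congruence.

The congruence disappears in $\TT_h$. To state the result, write $\Zh$ for the profinite integers. For irrational $\alpha$ and $\xi\in\Zh$, define
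\[
\G(\alpha,\xi)=\Big\{\frac{a+b\alpha}{t}\ \Big|\ a,b\in\Z,\ t\in\N,\ a+b\xi\in t\Zh\Big\}\subset\mathbb R,
\]
with the usual order and with order unit $1$.

\begin{theorem}\label{mainTT}
Let $h\ge0$. The following hold for a generic subshift $X$ in $\TT_h$.
\begin{enumerate}
\item $X$ is minimal and uniquely ergodic, with entropy $h$ (Theorems~\ref{strict} and~\ref{region}).
\item $X$ has dimension group $\G(\alpha,\xi)$ for some pair $(\alpha,\xi)$, which can be required to avoid any meager subset of $\mathbb R\times\Zh$ fixed in advance (Theorem~\ref{dim}).
\item If $h>0$, then $X$ is measurably isomorphic to the Bernoulli shift of entropy $h$, and so is topologically mixing (Theorem~\ref{bernTT}).
\item Every automorphism of $X$ is a power of $\sigma$, and $X$ has trivial mapping class group (Theorem~\ref{aut} and Corollary~\ref{mcgTT}).
\item For each $K$, we have $(n,c_X(n))\in R_h(K)$ for all large $n$ (Theorem~\ref{region}).
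\end{enumerate}
Moreover, $\Sp_P$ is residual in $\TT_h$ if $P$ meets every $R_h(K)$, and is meager otherwise (Theorem~\ref{lawTT}).
\end{theorem}

For $h=0$, items (1) and (5) and the statement on automorphisms are due to \cite{PS}. It is also shown there that the dimension group has rank two and no infinitesimals, and that the mapping class group embeds in the affine group of $\mathbb Q$. Items (2) and (4) identify both groups. The triviality of the mapping class group at $h=0$ needs only tools already used in \cite{PS}.

Taking $P$ to be the graph of a function gives the following.

\begin{corollary}\label{exact}
Let $f\colon\N\to\N$ satisfy $\frac1n\log f(n)\to h$. Assume that $f(n)-n\to\infty$ if $h=0$, and that $f(n)e^{-hn}\to\infty$ if $h>0$. Then a generic subshift $X$ in $\T_h$ or in $\TT_h$ satisfies
\[
c_X(n)=f(n)\quad\text{for infinitely many }n.
\]
In $\TT_h$, these $n$ can be required to lie in any infinite set fixed in advance.
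\end{corollary}

Indeed, $(n,f(n))\in R_h(K)$ for large $n$, and the congruence is vacuous when $n\equiv\theta+1 \pmod d$. No monotonicity or regularity of $f$ is needed, and item (5) shows that the growth conditions cannot be dropped. The last assertion fails in $\T_h$: taking $d=2$ and $\theta=1$, it is not generic that $c_X(n)$ is odd for infinitely many odd $n$.

Apply the corollary to $\lfloor\gamma n\rfloor$ and $\lfloor n^\gamma\rfloor$ for rational $\gamma>1$, and to $\lfloor e^{n^\gamma}\rfloor$ for rational $\gamma\in(0,1)$. A diagonal argument then gives all real values of $\gamma$ in these ranges, which proves the conjecture of \cite{PS}. Our results concern one length at a time. Prescribing a whole complexity function is a different problem, solved up to asymptotic equivalence in \cite{GMZ}.

Section~\ref{prelim} contains definitions, quoted results and a block construction. Section~\ref{values} contains the main combinatorial step, Theorem~\ref{realize}, which produces subshifts in a given cylinder with an exactly prescribed number of words of length $n$. Sections~\ref{trans} and~\ref{tottrans} prove Theorems~\ref{mainT} and~\ref{mainTT}.

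\section{Definitions and preliminaries}\label{prelim}

\subsection{Cylinders and Rauzy graphs}
Let $L_n(X)$ be the set of $n$-letter words of $X$. We call $X$ \emph{transitive} if for any words $u,v$ of $X$, some $uwv$ is a word of $X$. (This is the form of transitivity used in the proofs of \cite{PS}.) It is \emph{totally transitive} if every positive power of $\sigma$ is topologically transitive on $X$.

For $k\ge2$, the \emph{cylinder} $C=[X,k]$ of \emph{level} $k$ is the set of subshifts $Y$ with $L_k(Y)=L_k(X)$. Cylinders are clopen and form a basis of $\Sp$. The \emph{Rauzy graph} $G_C$ has vertex set $L_{k-1}(X)$ and edge set $L_k(X)$, each word leading from its prefix to its suffix. The biinfinite paths of $G_C$ form a shift of finite type $S(C)\in C$, which contains every member of $C$. Passing to the subcylinder $[S(C),k']$ with $k'>k$ raises the level without changing $S(C)$.

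We identify a path $w$ with the word it spells. Its \emph{length} $\ell(w)$ is its number of edges, and $|w|=\ell(w)+k-1$ is its number of letters. The \emph{period} of a strongly connected graph is the greatest common divisor of the lengths of its closed paths. Such a graph is \emph{primitive} if its period is $1$.

Suppose that $G_C$ is strongly connected of period $d$ and that $S(C)$ has entropy $\log\lambda$. We use the following standard facts \cite{LM}.
\begin{itemize}
\item We have $\lambda>1$ unless $G_C$ is a cycle, and $\lambda^n\le c_{S(C)}(n)=O(\lambda^n)$.
\item Every proper subshift of $S(C)$ has smaller entropy.
\item For some $\delta>0$ and all large multiples $\ell$ of $d$, there are at least $\delta\lambda^\ell$ closed paths of length $\ell$ at each vertex.
\item The measure of maximal entropy is ergodic and, for some $\delta>0$, gives each path of length $\ell$ mass at least $\delta\lambda^{-\ell}$.
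\end{itemize}

\begin{lemma}\label{spaces}
A subshift $X$ is in $\T_h$ if and only if, for every cylinder $C\ni X$, the graph $G_C$ is strongly connected and $S(C)$ has entropy greater than $h$. It is in $\TT_h$ if and only if these graphs are also primitive. In particular, $\T_h$ (respectively $\TT_h$) contains each transitive (respectively totally transitive) subshift of entropy $h$ which is not of finite type.
\end{lemma}

\begin{proof}
The Rauzy graphs of a transitive subshift are strongly connected. Those of a totally transitive subshift are primitive, since period $q$ gives a factor map onto $\Z/q\Z$. This proves necessity. For sufficiency, note that $S([X,k])\to X$. If $X$ is not of finite type, then it is a proper subshift of every $S([X,k])$, which gives the last claim.
\end{proof}

Thus $\T_0=\overline{\T'}$ and $\TT_0=\overline{\TT'}$. For $X\in\T_h$ we have $c_X(n)\ge e^{hn}$, and $c_X$ is strictly increasing because each Rauzy graph has more edges than vertices.

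Throughout, $\U$ denotes either $\T_h$ or $\TT_h$. A \emph{cylinder of $\U$} is a cylinder $C$ which meets $\U$; then $S(C)\in\U$. If every cylinder of $\U$ contains a cylinder of $\U$ on which some condition holds, then the condition holds on a dense open subset of $\U$. Countably many such conditions hold simultaneously for a generic subshift.

\subsection{Dimension groups and Bernoulli systems}
For a subshift $X$, let $\G_X$ be the quotient of $C(X,\Z)$ by the coboundaries $\psi\circ\sigma-\psi$. It is ordered by the classes of nonnegative functions and has unit $[1]$. For infinite minimal $X$, this is the \emph{dimension group}. An \emph{infinitesimal} is a class with integral zero against every invariant measure. The \emph{universal odometer} is $\Zh$ with the map $\omega\mapsto\omega+1$. The \emph{mapping class group} of $X$ consists of the isotopy classes of orientation-preserving homeomorphisms of its suspension.

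We quote four results.

\smallskip\noindent\textbf{(F1)} \cite{HPS,GPS} The dimension group of a minimal Cantor system is torsion-free, and a nonzero class is positive exactly when all of its integrals against invariant probability measures are positive. Two such systems are strongly orbit equivalent exactly when their dimension groups are isomorphic as ordered groups with unit. The universal odometer has dimension group $(\mathbb Q,\mathbb Q_+,1)$.

\smallskip\noindent\textbf{(F2)} \cite[Corollary 4.23]{SY} Let $X$ be an infinite minimal uniquely ergodic subshift without nonzero infinitesimals. Then either $X$ is flow equivalent to a primitive substitution subshift, or its mapping class group is isomorphic to $\operatorname{Aut}(X)/\langle\sigma\rangle$. As noted in \cite[Section 5]{PS}, flow equivalence classes in $\Sp$ are countable, so the first case covers only countably many subshifts.

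\smallskip\noindent\textbf{(F3)} A mixing shift of finite type of entropy greater than $h'>0$ contains a minimal uniquely ergodic subshift which is measurably isomorphic to the Bernoulli shift of entropy $h'$. This combines the Jewett--Krieger theorem for finite entropy \cite{Kr} with Krieger's embedding theorem \cite[Corollary 10.1.9]{LM}.

\smallskip\noindent\textbf{(F4)} \cite{Or,Th,Ki} Let $\Omega$ be a point or the universal odometer, and consider ergodic measures on $\mathcal A^\Z\times\Omega$, with $\mathcal A$ finite. The \emph{relative $\bar d$-distance} between two of them is the infimum of the probability that $x_0\ne x'_0$, over joinings in which the $\Omega$-coordinates agree. A measure is \emph{relatively Bernoulli} if it is isomorphic over $\Omega$ to the product of $\Omega$ and a (possibly trivial) Bernoulli shift. The relatively Bernoulli measures form a closed set for this distance. They are also relatively finitely determined: if $\rho$ is one of them, $\rho_j\to\rho$ weakly, and the entropies converge to that of $\rho$, then $\rho_j\to\rho$ in relative $\bar d$-distance.

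\subsection{Block systems}
To keep entropy while controlling frequencies, we use many blocks which contain the same edges in different orders. This idea goes back to Grillenberger \cite{Gr}, and was used for orbit equivalence by Boyle and Handelman \cite{BH}. It takes the place of the two-block substitutions of \cite{PS}.

For a finite set $W$ of closed paths at one vertex, let $Z(W)$ be the subshift of all shifts of biinfinite concatenations of paths from $W$.

\begin{definition}
Let $C$ be a cylinder of $\T_h$. A nonempty finite set $W$ of closed paths at one vertex of $G_C$ is a \emph{block system in $C$} if:
\begin{enumerate}
\item each path in $W$ uses every edge, and paths of equal length use each edge equally often;
\item for each length $\ell$ which occurs, more than $e^{h\ell}$ paths in $W$ have length $\ell$;
\item each point of $Z(W)$ has only one decomposition into paths from $W$.
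\end{enumerate}
The coordinates at which these paths begin are the \emph{cuts} of the point.
\end{definition}

By (3), $Z(W)$ is conjugate to the edge shift of a bouquet of loops. So it is a transitive shift of finite type of entropy greater than $h$, and it is mixing if the lengths are coprime. For large $N$, the cylinder $D(W)=[Z(W),N]$ lies in $C$ and consists of subshifts of $Z(W)$. It is a cylinder of $\T_h$, and of $\TT_h$ if the lengths are coprime. For any invariant measure on $Z(W)$, the distribution of edges is a convex combination of the edge frequency vectors of the paths in $W$.

\begin{lemma}\label{blocks}
Let $C$ be a cylinder of $\T_h$ whose graph has period $d$. Let $\nu$ be the distribution of edges for the measure of maximal entropy of $S(C)$, and let $\epsilon>0$. For every large multiple $t$ of $d$, there is a block system $W$ in $C$ with lengths $t^2$ and $t^2+d$ such that:
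\begin{enumerate}
\item each path has edge frequency vector within $\epsilon$ of $\nu$ in the $1$-norm;
\item all paths begin with the same $t$ edges;
\item $Z(W)\ne S(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\epsilon<\min_e\nu(e)$. Choose a vertex $o$ of out-degree at least two, and closed paths $a,a'$ at $o$ with the same length $s$ and different first edges. For $\ell\in\{t^2,t^2+d\}$, consider the paths $a^ta'y$, where $y$ is a closed path at $o$ of length $\ell'=\ell-(t+1)s$.

There are at least $\delta\lambda^{\ell'}$ choices of $y$, where $\log\lambda>h$ is the entropy of $S(C)$. Discard those which contain $a^{t-3}$; their number is $O(\ell'\lambda^{\ell'-(t-3)s})=o(\lambda^{\ell'})$. Discard also those whose frequency vector is not within $\epsilon/2$ of $\nu$. Their total measure tends to zero by the ergodic theorem, so their number is again $o(\lambda^{\ell'})$. The remaining paths have only polynomially many vectors of edge counts. As $\ell'/\ell\to1$, more than $e^{h\ell}$ of them share one such vector, and we put these in $W$.

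For large $t$, properties (1) and (2) hold and every edge is used. Property (3) holds because $a^\infty\notin Z(W)$.

It remains to prove that decompositions are unique. Fix one, and consider any occurrence of $a^t$ followed by the first edge of $a'$. It shares at least $s$ edges with the prefix $a^t$ of some block, since otherwise some $y$ would contain $a^{t-3}$. The union of these two copies of $a^t$ is then $s$-periodic. Each copy is followed by an edge which breaks the period, so they end at the same place. Hence the cuts are exactly the starting points of such occurrences.
\end{proof}

If $C$ is a cylinder of $\U$, then so is the resulting $D(W)$. By (3), $\U$ has no isolated points. Note also that the paths of length $t^2$ form a block system on their own.

\begin{lemma}\label{coinv}
Let $W$ be a block system in $C$, let $X\subset Z(W)$ be a subshift, and let $\phi$ be an integer-valued function of the edge of $G_C$ at coordinate $0$. Let $\phi_\ell$ be the sum of $\phi$ along any path of length $\ell$ in $W$. Let $B_\ell$ be the clopen set of points of $X$ in which a block of length $\ell$ begins at $0$. Then $[\phi]=\sum_\ell\phi_\ell[1_{B_\ell}]$ in $\G_X$.
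\end{lemma}

\begin{proof}
The function $\phi-\sum_\ell\phi_\ell1_{B_\ell}$ sums to zero over each block. It is therefore the coboundary of its partial sum since the most recent cut, which is continuous.
\end{proof}

Every class in $\G_X$ is represented by a finitely supported function of the coordinates $0,\dots,k-1$, for some $k$. We call these \emph{local functions}. There are countably many, and each is a function of the edges in all cylinders of large level.

\section{Word complexity in a cylinder}\label{values}

In this section $C$ is a cylinder of level $k$ whose graph $G=(V,E)$ is strongly connected and is not a cycle. We ask which numbers occur as $c_X(n)$ for $X\in C$. A classical result of this kind is Lempel's theorem that de Bruijn graphs have cycles of every possible length \cite{Le}.

\subsection{Cores}
Fix a simple cycle $U$ in $G$, of length $p$. At each vertex choose one outgoing edge, called \emph{forward}, and one incoming edge, called \emph{backward}. At vertices of $U$ choose the edges of $U$. Elsewhere choose them along shortest paths to and from $U$.

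\begin{definition}
A \emph{core} is a path of length at least two whose first edge is not backward and whose last edge is not forward. A set $F$ of cores is \emph{hereditary} if it contains every core which is a subpath of one of its members. For such $F$, let $X(F)$ be the set of biinfinite paths all of whose cores belong to $F$.
\end{definition}

The formula in the next lemma is a version of Cassaigne's expression for the second difference of the complexity in terms of bispecial words \cite{Ca}.

\begin{lemma}\label{cores}
Let $F$ be hereditary. Then $X(F)\in C$, its words are the finite paths all of whose cores belong to $F$, and for $n\ge k$,
\begin{equation}\label{count}
c_{X(F)}(n)=|V|+(n-k+1)(|E|-|V|)+\sum_{w\in F,\ |w|\le n}(n-|w|+1).
\end{equation}
All Rauzy graphs of $X(F)$ are strongly connected and are not cycles. They are primitive if $G$ is primitive.
\end{lemma}

\begin{proof}
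Prepending a backward edge or appending a forward edge creates no new core. So a finite path whose cores are in $F$ extends to a point of $X(F)$ which eventually follows $U$ in both directions. This identifies the words of $X(F)$. It also shows that every edge occurs and that all Rauzy graphs are strongly connected.

Consider a path $w_1\cdots w_r$ of $X(F)$, where $r=n-k+1$. There are $|V|$ such paths made only of backward edges. For any other path, let $w_i$ be the first edge which is not backward. If all later edges are forward, then the path is determined by $i$ and $w_i$, and all $r(|E|-|V|)$ choices occur. Otherwise let $w_j$, with $j>i$, be the last edge which is not forward. Then $w_i\cdots w_j$ is a core which contains every core of the path. The path is determined by this core and its position, and each $w\in F$ with $|w|\le n$ has $n-|w|+1$ possible positions. This proves \eqref{count}. In particular $X(F)$ is infinite, so no Rauzy graph is a cycle.

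Suppose that some Rauzy graph of $X(F)$ has period $q$. Then there is a continuous $\psi\colon X(F)\to\Z/q\Z$ with $\psi\circ\sigma=\psi+1$. Such a map takes equal values on points which agree on a half-line. For a vertex $v$, let $x_v\in X(F)$ arrive at $v$ at time $0$ along backward edges and leave along forward edges. For an edge $e$ from $v$ to $v'$, define $x_e$ in the same way, with $e$ at coordinate $0$. Then $x_e$ agrees with $x_v$ on the left, and $\sigma x_e$ agrees with $x_{v'}$ on the right. Hence $\psi(x_{v'})=\psi(x_v)+1$, and $q$ divides the period of $G$.
\end{proof}

\subsection{A congruence}
Let $g_C(n)$ be the greatest common divisor of the numbers $n-|w|+1$ over all cores $w$. Equivalently, it is the greatest common divisor of the numbers $n-k-t$, where $t\ge0$ runs over the lengths of paths from a vertex of in-degree at least two to a vertex of out-degree at least two.

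\begin{lemma}\label{cong}
If $X\in C$ and $n\ge k$, then $g_C(n)$ divides $c_X(n)$.
\end{lemma}

\begin{proof}
Put $g=g_C(n)$. Inserting closed paths shows that $g$ divides the period of $G$. So we can give each vertex a phase in $\Z/g\Z$ which increases by one along every edge. By the definition of $g$, we can normalize the phases so that all vertices of in-degree at least two have phase $0$, and all vertices of out-degree at least two have phase $n-k$.

Let $N_i$ be the number of words in $L_n(X)$ which start at a vertex of phase $i$. Fix $i\ne0$, and consider the words in $L_{n+1}(X)$ which start at phase $i-1$. Their second vertex has phase $i$, so it has in-degree one. Their next-to-last vertex has phase $i+n-k$, so it has out-degree one. Deleting the first letter or the last letter therefore gives bijections onto the sets counted by $N_i$ and $N_{i-1}$. Hence $N_0=\dots=N_{g-1}$, and $c_X(n)=gN_0$.
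\end{proof}

\subsection{Prescribing a value}
Call a core \emph{elementary} if deleting its first and last edges leaves a path in $U$, possibly a single vertex. An elementary core contains no other core. We can add or remove turns around $U$, so if $w$ is elementary, then every integer greater than $k$ and congruent to $|w|$ modulo $p$ equals $|w'|$ for some elementary $w'$.

Let $\gamma(n)$ be the greatest common divisor of the numbers $n-|w|+1$ over elementary cores $w$. Then $g_C(n)$ divides $\gamma(n)$, and $\gamma(n)$ divides $p$.

\begin{lemma}\label{fill}
Let $F_0$ be a hereditary set containing only finitely many elementary cores. There is $K$ with the following property. Suppose that $n\ge K$, that $\gamma(n)=g_C(n)$, and that $m$ is a multiple of $\gamma(n)$ with
\[
c_{X(F_0)}(n)+K\le m\le\tfrac12c_{S(C)}(n).
\]
Then $c_{X(F)}(n)=m$ for some hereditary $F\supset F_0$.
\end{lemma}

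\begin{proof}
Put $K_0=64p^4$. We take $K\ge K_0$, large enough for the estimates below.

Call an elementary core $w$ \emph{reserved} if $n/2\le|w|\le n$. The cores containing no reserved core form a hereditary set $F_1$, which contains $F_0$ when $n$ is large. A word containing a reserved core contains one of the $p$ words of $U$ with $\lceil n/2\rceil-2$ letters. If $S(C)$ has entropy $\log\lambda$, there are $O(n\lambda^{n/2})$ such words with $n$ letters. So for large $n$,
\[
c_{X(F_1)}(n)\ge\tfrac12c_{S(C)}(n)\ge m.
\]

Add to $F_0$ the cores of $F_1\setminus F_0$ with at most $n$ letters, one at a time and in order of length. The set remains hereditary, and by \eqref{count} each step increases the number of $n$-letter words by at most $n$. So at some stage we have a hereditary $F'\subset F_1$ for which
\[
t=m-c_{X(F')}(n)\in[K_0,K_0+n).
\]
By Lemma~\ref{cong}, $\gamma(n)$ divides $t$. We make up this deficit with reserved cores.

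Let $\Gamma\subset\Z/p\Z$ be the set of residues of $n-|w|+1$ for elementary $w$. For large $n$, every integer in $[1,n/2]$ with residue in $\Gamma$ equals $n-|w|+1$ for some reserved $w$. The residue of $t$ lies in the subgroup generated by $\Gamma$, so it is a sum of fewer than $p$ elements of $\Gamma$. After adding $3p$ copies of one element, we have $t\equiv r_1+\dots+r_s\pmod p$ with $r_i\in\Gamma$ and $3\le s\le4p$.

For $i<s$, let $q_i$ be the integer with residue $r_i$ in $[t/s+(i-1)p,\ t/s+ip)$. Put $q_s=t-\sum_{i<s}q_i$. Then $q_s$ has residue $r_s$, and for large $n$,
\[
0<\frac ts-\frac{ps^2}2<q_s<q_1<\dots<q_{s-1}<\frac t3+4p^2\le\frac n2.
\]
So $q_1,\dots,q_s$ correspond to distinct reserved cores, none of which is in $F'$. Adding them to $F'$ preserves heredity and increases \eqref{count} by exactly $t$.
\end{proof}

To apply the lemma, we need a starting set $F_0$ of very low complexity and a cycle $U$ whose own length causes no congruence.

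\begin{theorem}\label{realize}
Let $C$ be a cylinder of $\T_h$ whose graph has period $d$. There are $K\in\N$ and $\theta\in\Z$ with the following property. If $(n,m)\in R_h(K)$ and $\gcd(n-\theta,d)$ divides $m$, then $c_X(n)=m$ for some $X\in C\cap\T_h$. If $d=1$, then $X$ can be taken in $\TT_h$.
\end{theorem}

\begin{proof}
\emph{An auxiliary subshift.} Suppose that $h>0$. Choose $\ell$ so that there are more than $\beta=e^{h\ell}$ closed paths of length $\ell$ at some vertex. The $\beta$-shift has between $\beta^j$ and $\beta^{j+1}/(\beta-1)$ words with $j$ letters \cite{Re}. Replace its $\lceil\beta\rceil$ letters by distinct closed paths of this kind, and take all shifts. We obtain a subshift $Y\subset S(C)$ of entropy $h$ with $c_Y(j)=O(e^{hj})$. Since $Y\ne S(C)$, we can fix a path $\omega$ which does not occur in $Y$. If $h=0$, let $\omega$ be any path.

\smallskip
\emph{The cycle.} Let $o$ be a vertex of out-degree at least two. For a large prime $p'>d$, choose a closed path $u$ at $o$ of length $p=dp'$ which contains $\omega$ and every edge. The least period of $u^\infty$ is $d$ or $p$. It is $p$, because $|E|>|V|\ge d$. Write $u=u_1u_2$, where $u_1$ and $u_2$ are closed paths at $o$ with different first edges. Then $\ell(u_1)$ is divisible by $d$ but not by $p'$.

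Choose closed paths $z_1,z_2$ at $o$ so that
\[
v_1=u_2z_1uu_2\quad\text{and}\quad v_2=u_1u_1z_2uu_2
\]
have lengths congruent to $d$ modulo $p$. Let $X_i$ be the orbit closure of $x_i=\cdots uu.v_iuu\cdots$. It is infinite and $c_{X_i}(n)\le n+O(1)$, so $c_{X_i}(n)-c_{X_i}(n-1)=1$ for large $n$. Fix a large $k'\ge k+p$, and put
\[
C_0=[S(C),k'],\qquad C_1=[X_1,k'],\qquad C_2=[X_2,k'].
\]
These are subcylinders of $C$, and $u^\infty$ gives a simple cycle $U$ of length $p$ in each of their graphs. For $i=1,2$, the graph $G_{C_i}$ is strongly connected and has one more edge than it has vertices. It has closed paths of length $p$ and of length congruent to $d$ modulo $p$, and its closed paths are closed paths of $G$. So its period is $d$.

\smallskip
\emph{Elementary cores.} View $x_i$ as a path in $G$. Reading from left to right, the first edge which breaks the period $p$ is at coordinate $a_i$, where $a_1=0$ and $a_2=\ell(u_1)$. Reading from right to left, the first such edge is the $b$th from the end of $v_i$. Here $b$ does not depend on $i$, because the common suffix $uu_2$ is not $p$-periodic.

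For large $j$, consider the subpath of $v_iu^jv_i$ which runs from the latter break in the first copy of $v_i$ to the former break in the second. It is an elementary core both for $C_i$ and for $C_0$, and it has $\kappa_i+jp$ letters, where $\kappa_i=b+a_i+k$. Put $\theta=\kappa_1-1$.

We have $\kappa_1\equiv\kappa_2\pmod d$ and $\kappa_1\not\equiv\kappa_2\pmod{p'}$. Given $n$, choose $i\in\{1,2\}$ so that $p'$ does not divide $n-\kappa_i+1$. Whether computed in $C_i$ or in $C_0$, the number $\gamma(n)$ divides both $dp'$ and $n-\kappa_i+1$. Therefore
\begin{equation}\label{gam}
\gamma(n)\ \text{ divides }\ \gcd(n-\theta,d).
\end{equation}
In particular $\gamma(n)$ divides $m$. To show that $\gamma(n)=g_{C_i}(n)$ or $\gamma(n)=g_{C_0}(n)$ in the respective cylinder, it is now enough to find, for each core $w$, an elementary core $w'$ with $|w'|\equiv|w|\pmod d$.

\smallskip
\emph{The case $h=0$.} We work in $C_i$. Its graph has just one vertex of in-degree two and one of out-degree two, and all paths from the first to the second have the same length modulo $d$. So $\gamma(n)=g_{C_i}(n)$.

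Take $F_0=\varnothing$. By \eqref{count} we have $c_{X(F_0)}(n)=n+O(1)$, while $c_{S(C_i)}(n)$ grows exponentially. For $K$ large enough for both $C_1$ and $C_2$, Lemma~\ref{fill} gives $F$ with $c_{X(F)}(n)=m$. By Lemmas~\ref{spaces} and~\ref{cores}, $X(F)$ lies in $\T_0$, and in $\TT_0$ if $d=1$.

\smallskip
\emph{The case $h>0$.} We work in $C_0$. View a core $w$ as a path in $G$. Its second vertex has in-degree at least two, and its next-to-last vertex has out-degree at least two. Since $u$ visits every vertex, $u^\infty$ contains arbitrarily long paths from the first of these vertices to the second. Extend a long one at each end by an edge which breaks the period. This gives an elementary core $w'$ with $|w'|\equiv|w|\pmod d$. So $\gamma(n)=g_{C_0}(n)$.

Let $F_0$ be the set of cores which occur in $Y$. It is hereditary. It contains only finitely many elementary cores, because the long ones contain $\omega$. By \eqref{count},
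\[
c_{X(F_0)}(n)\le O(n)+\sum_{j\le n}c_Y(j)(n-j+1)=O(e^{hn}).
\]
The entropy of $S(C_0)$ exceeds $h$. So for large $K$, Lemma~\ref{fill} gives $F\supset F_0$ with $c_{X(F)}(n)=m$. The subshift $X(F)$ contains both $Y$ and $u^\infty\notin Y$. Hence each $S([X(F),j])$ is a transitive shift of finite type which properly contains $Y$, and its entropy exceeds $h$. By Lemmas~\ref{spaces} and~\ref{cores}, $X(F)$ lies in $\T_h$, and in $\TT_h$ if $d=1$.
\end{proof}

\section{The space $\T_h$ of transitive subshifts}\label{trans}

Several arguments in this section apply equally to $\TT_h$, and we state those results for $\U$.

\begin{theorem}\label{strict}
A generic subshift in $\U$ is minimal and uniquely ergodic.
\end{theorem}

\begin{proof}
Fix $j$. Given a cylinder of $\U$, raise its level to at least $j$ and apply Lemma~\ref{blocks} with $\epsilon=1/j$. If $X\in D(W)$, then every point of $X$ contains every word of $L_j(X)$. Also, any two invariant measures on $X$ differ by at most $2/j$ on each word with at most $j$ letters. A generic $X$ has these properties for all $j$.
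\end{proof}

\subsection{Complexity for generic subshifts in $\T_h$}
Call $P\subset\N^2$ \emph{large for $\T_h$} if it satisfies the condition at the end of Theorem~\ref{mainT}. Call it \emph{large for $\TT_h$} if it meets every $R_h(K)$.

\begin{proposition}\label{large}
If $P$ is large for $\U$, then $\Sp_P$ is residual in $\U$.
\end{proposition}

\begin{proof}
For each $N$, the set of $X\in\U$ with $(n,c_X(n))\in P$ for some $n\ge N$ is open. Let $C$ be a cylinder of $\U$, and take $d,K,\theta$ as in Theorem~\ref{realize}. We may assume $K\ge N$, and $d=1$ if $\U=\TT_h$. Since $P$ is large, it contains a pair to which that theorem applies. So the open set meets $C$, and is therefore dense. Now intersect over $N$.
\end{proof}

The assertion about entropy in the next theorem is the analogue for $\U$ of the result of \cite{FT}.

\begin{theorem}\label{region}
A generic $X\in\U$ has entropy $h$, and for each $K$ it satisfies $(n,c_X(n))\in R_h(K)$ for all large $n$.
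\end{theorem}

\begin{proof}
Each $R_h(K)$ is large for $\U$. So for generic $X$ and every $K$, there is $n$ with $(n,c_X(n))\in R_h(K)$. The entropy of $X$ is $\inf_n\frac1n\log c_X(n)$, so it equals $h$. This gives the upper bound for all large $n$. If $h=0$, the lower bound follows because $c_X(n)-n$ is nondecreasing.

Let $h>0$, and fix $K$ and a cylinder $C$ of $\U$. Let $h'>h$ be the entropy of $S(C)$, and raise the level $k$ until $kh'>kh+\log K$. The distribution $\nu$ in Lemma~\ref{blocks} has Shannon entropy at least $kh'$. Apply that lemma with $\epsilon$ so small that every distribution within $\epsilon$ of $\nu$ has Shannon entropy at least $kh+\log K$.

Any $X\in D(W)\cap\U$ carries an invariant measure $\mu$ of entropy at least $h$. Let $H_n$ be the Shannon entropy of its distribution on $L_n(X)$. Each increment $H_{n+1}-H_n$ is at least the entropy of $\mu$. So for all $n\ge k$,
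\[
\log c_X(n)\ge H_n\ge H_k+(n-k)h\ge nh+\log K.\qedhere
\]
\end{proof}

\begin{theorem}\label{lawT}
The set $\Sp_P$ is residual in $\T_h$ if and only if $P$ is large for $\T_h$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{large}. For the other, suppose that the condition fails for $K,d,\theta$. Take a bouquet of more than $e^{hd}$ loops of length $d$, and choose $j\ge1$ with $j\equiv2-\theta\pmod d$. Let $Z$ be the $j$-block presentation of its edge shift. Then $C=[Z,2]$ is a cylinder of $\T_h$.

The vertices of $G_C$ are the paths of length $j$ in the bouquet. Such a vertex has in-degree at least two only if the path starts at the center, and out-degree at least two only if it ends there. So a path in $G_C$ from a vertex of the first kind to one of the second has length $t\equiv-j\pmod d$. Then $n-2-t\equiv n-\theta\pmod d$.

By Lemma~\ref{cong}, $\gcd(n-\theta,d)$ divides $c_X(n)$ for all $X\in C$ and $n\ge2$. Hence $(n,c_X(n))\notin P\cap R_h(K)$ for these $X$ and $n$. By Theorem~\ref{region}, $\Sp_P$ is meager in the nonempty open set $C\cap\T_h$.
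\end{proof}

\subsection{Toeplitz subshifts and orbit equivalence in $\T_h$}
A sequence $x$ is \emph{Toeplitz} if for each $i$ there is $\ell\ge1$ such that $x$ is constant on $i+\ell\Z$. A \emph{Toeplitz subshift} is the orbit closure of such a sequence.

\begin{theorem}\label{toeplitz}
A generic $X\in\T_h$ is a Toeplitz subshift which factors onto the universal odometer and is strongly orbit equivalent to it.
\end{theorem}

\begin{proof}
Use Lemma~\ref{blocks}, keeping only the paths of length $t^2$. It shows that for generic $X$ and every $J$, we have $X\in D(W)$ for a block system $W$ with the following features. It lies in a cylinder of level at least $J$. Its paths have a single length $\ell$, which is divisible by $J$, and they share their first $J$ edges. We may also assume that $X$ is minimal and uniquely ergodic.

The position of the cuts modulo $J$ gives a factor map onto $\Z/J\Z$. Normalize these maps to vanish at one fixed point of $X$. By minimality they are then compatible, so they define a factor map onto $\Zh$.

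The clopen set $B_\ell$ is $\sigma^\ell$-invariant, and its points share their first $J$ letters. So in each of its points, these letters repeat with period $\ell$. By minimality, for large $J$ this common word contains any given word of $X$, with any given margin on both sides. Shifting $B_\ell$, we see that for each $j$, the points whose letters in $[-j,j]$ all repeat periodically contain a dense open subset of $X$. By the Baire category theorem, $X$ contains a Toeplitz sequence.

If $\phi$ is a local function and $J$ is large, Lemma~\ref{coinv} gives $[1]=\ell[1_{B_\ell}]$ and $\ell[\phi]=\phi_\ell[1]$. So $[1]$ is divisible by every positive integer, and every class has a positive multiple in $\Z[1]$. By (F1), integration is an isomorphism from $\G_X$ onto $(\mathbb Q,\mathbb Q_+,1)$, and the last claim follows.
\end{proof}

\subsection{Measure-theoretic properties in $\T_h$}
A theorem of Rudolph states that a generic measure of entropy at least $h$ on a full shift is Bernoulli; see \cite{DTW}. We use the finitely determined property to obtain an analogue for subshifts.

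\begin{theorem}\label{bernT}
If $h>0$, then a generic $X\in\T_h$ is measurably isomorphic to the product of the universal odometer and the Bernoulli shift of entropy $h$.
\end{theorem}

\begin{proof}
Fix a cylinder $C$ of $\T_h$ and $\epsilon>0$. Let $W$ be a block system in $C$ with a single length $\ell$. By (F3), the full shift $W^\Z$ contains a minimal uniquely ergodic subshift $Y$ which is Bernoulli of entropy $h\ell$. Let $X_0\subset Z(W)$ consist of the shifts of the corresponding concatenations. It is minimal of entropy $h$, so $X_0\in C\cap\T_h$ by Lemma~\ref{spaces}.

For a subshift $X\subset Z(W)$, put
\[
X^*=\{(x,\omega)\in X\times\Zh\mid\text{the cuts of $x$ are congruent to $-\omega$ modulo $\ell$}\}.
\]
The system $X_0^*$ is the tower of constant height $\ell$ over $Y\times\ell\Zh$. Bernoulli shifts are disjoint from rotations, so $X_0^*$ has a unique invariant measure $\rho_0$. If $T$ is the Bernoulli shift of entropy $h$, then $T\times\Zh$ is the tower of height $\ell$ over $T^\ell\times\ell\Zh$, and $T^\ell$ is isomorphic to $Y$. Thus $\rho_0$ is relatively Bernoulli.

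The compact sets $S([X_0,N])^*$ are defined for large $N$ and decrease to $X_0^*$. Invariant measures on them therefore converge weakly to $\rho_0$. By (F4), we can fix $N$ so that $[X_0,N]\subset C$ and every ergodic measure of entropy $h$ on $S([X_0,N])^*$ is within relative $\bar d$-distance $\epsilon$ of $\rho_0$.

Let $X\in[X_0,N]$ be minimal and uniquely ergodic of entropy $h$, with a factor map $\pi$ onto $\Zh$. By minimality, the graph of some translate of $\pi$ lies in $X^*$. Translations of $\Zh$ preserve both the relative distance and the relatively Bernoulli measures. So the invariant measure on the graph of $\pi$ is within $\epsilon$ of a relatively Bernoulli measure.

By Theorems~\ref{strict}, \ref{region} and~\ref{toeplitz}, this conclusion holds for generic $X$ and every $\epsilon=1/j$. By (F4), the measure on the graph is relatively Bernoulli. It is isomorphic to the measure on $X$ and has entropy $h$.
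\end{proof}

\subsection{Automorphism groups and mapping class groups in $\T_h$}
The proof in \cite{PS} for $h=0$ uses topological rank two, which forces zero entropy. We argue directly instead.

\begin{theorem}\label{aut}
For generic $X\in\U$, every automorphism of $X$ is a power of $\sigma$.
\end{theorem}

\begin{proof}
Every automorphism is the restriction of one of the countably many sliding block codes $\Phi\colon\mathcal A^\Z\to\mathcal A^\Z$ with $\mathcal A\subset\Z$ finite. For each $\Phi$, the set of $X\in\U$ with $X\subset\mathcal A^\Z$ and $\Phi(X)=X$ is closed, so its boundary is nowhere dense. It is therefore enough to prove the following: if $C$ is a cylinder of $\U$ and $\Phi(X)=X$ for all $X\in C\cap\U$, then $\Phi$ is a power of $\sigma$ on $S(C)$.

View $S(C)$ as the edge shift of $G_C$. Then $\Phi$ is a surjective sliding block code on it, of some radius $r$. Take $W$ from Lemma~\ref{blocks}, based at a vertex $o$, and a path $\omega$ which does not occur in $Z(W)$. Choose a closed path $e$ at $o$ which contains a path of length $\ell(\omega)+2r$ mapped to $\omega$ by $\Phi$. Put $R=\ell(e)>r$.

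Let $y$ be any closed path at $o$, and put $v=eye$. Let $z$ be a concatenation of paths from $W$ which is longer than $v$. The subshift $Z'=Z(W\cup\{vz\})$ is transitive and contains $Z(W)$. So $Z'\in C\cap\U$ by Lemma~\ref{spaces}, and $\Phi(Z')=Z'$.

Choose $x\in Z'$ which has $v$ in the coordinates $[0,\ell(v))$. Then $\Phi(x)$ contains $\omega$ within the first $R$ of these coordinates, and again within the last $R$. Fix a decomposition of $\Phi(x)$ into paths from $W\cup\{vz\}$. Each occurrence of $\omega$ overlaps one of the copies of $v$ in this decomposition. These copies are separated by more than $\ell(v)$ coordinates, so both occurrences overlap the same copy. That copy begins at some coordinate $i$ with $|i|<R$. Hence
\[
\Phi(x)_j=x_{j-i}\qquad\text{for }R\le j<\ell(v)-R,
\]
and both sides depend only on $v$.

The bound $R$ does not depend on $y$. Let $y$ contain longer and longer central parts of a point $x^*$ with dense orbit in $S(C)$. Some value of $i$ occurs infinitely often, and then $\Phi(x^*)=\sigma^{-i}x^*$. So $\Phi=\sigma^{-i}$ on $S(C)$.
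\end{proof}

\begin{corollary}\label{mcg}
A generic subshift in $\T_h$ has trivial mapping class group.
\end{corollary}

\begin{proof}
Countable sets are meager, since $\T_h$ has no isolated points. By Theorems~\ref{strict} and~\ref{toeplitz}, a generic subshift is minimal and uniquely ergodic and has no nonzero infinitesimals. Now apply (F2) and Theorem~\ref{aut}.
\end{proof}

\section{The space $\TT_h$ of totally transitive subshifts}\label{tottrans}

\subsection{Complexity and measure-theoretic properties in $\TT_h$}

\begin{theorem}\label{lawTT}
The set $\Sp_P$ is residual in $\TT_h$ if $P$ meets every $R_h(K)$, and is meager otherwise.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{large}, and the second follows from Theorem~\ref{region}.
\end{proof}

\begin{theorem}\label{bernTT}
If $h>0$, then a generic $X\in\TT_h$ is measurably isomorphic to the Bernoulli shift of entropy $h$, and is topologically mixing.
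\end{theorem}

\begin{proof}
Fix a cylinder $C$ of $\TT_h$ and $\epsilon>0$, and take $W$ from Lemma~\ref{blocks}. By (F3), the mixing shift of finite type $Z(W)$ contains a minimal uniquely ergodic subshift $X_0$ whose measure $\mu_0$ is Bernoulli of entropy $h$. A mixing measure of full support forces topological mixing, so $X_0\in C\cap\TT_h$ by Lemma~\ref{spaces}.

Invariant measures on $S([X_0,N])$ converge weakly to $\mu_0$ as $N\to\infty$. Apply (F4) with $\Omega$ a point. For large $N$, every ergodic measure of entropy $h$ on a subshift in $[X_0,N]$ is within $\bar d$-distance $\epsilon$ of $\mu_0$.

By Theorems~\ref{strict} and~\ref{region}, the measure of a generic $X$ is therefore a $\bar d$-limit of Bernoulli measures. It is Bernoulli by (F4). It has full support, so $X$ is topologically mixing.
\end{proof}

\subsection{Dimension groups and mapping class groups in $\TT_h$}
The next lemma shows that the integral of a class and its residues can be prescribed independently.

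\begin{lemma}\label{box}
Let $C$ be a cylinder of $\TT_h$, let $\phi$ be a local function, let $t_0\in\N$, and let $M\subset\mathbb R\times\Zh$ be nowhere dense. Then $C$ contains a cylinder $D$ of $\TT_h$ for which one of the following holds.
\begin{enumerate}
\item For all $X\in D$, we have $[\phi]\in\Z[1]$ in $\G_X$.
\item There are an open interval $I$, a positive multiple $t$ of $t_0$, and $\xi_1\in\Z$ such that $I\times(\xi_1+t\Zh)$ misses $M$, and for all $X\in D$ and all invariant measures $\mu$ on $X$,
\[
\int\phi\,d\mu\in I\qquad\text{and}\qquad[\phi]-\xi_1[1]\in t\G_X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Raise the level so that $\phi$ is a function of the edges. By Lemma~\ref{blocks}, there is a block system $W=W_0\cup W_1$ whose two parts have lengths $\ell$ and $\ell+1$. Let $s_0$ and $s_1$ be the corresponding sums of $\phi$, and put
\[
a_0=(\ell,s_0),\qquad a_1=(\ell+1,s_1),\qquad\Delta=\ell s_1-(\ell+1)s_0.
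\]
If $\Delta=0$, then $(s_0,s_1)$ is an integer multiple of $(\ell,\ell+1)$. In that case (1) holds on $D(W)$ by Lemma~\ref{coinv}.

Suppose that $\Delta\ne0$, and let $J$ be the open interval between the slopes of $a_0$ and $a_1$. The open set $J\times(s_1-s_0+\Delta\Zh)$ contains a nonempty set $I\times(\xi_1+t\Zh)$ which misses $M$, with $t_0\mid t$ and $\xi_1\in\Z$. The lattice spanned by $a_0$ and $a_1$ contains $(1,s_1-s_0)$ and $(0,\Delta)$. So $(1,\xi_1)=j_0a_0+j_1a_1$ for some integers $j_0,j_1$.

Choose positive multiples $i_0,i_1$ of $t$ so that $(L,S)=i_0a_0+i_1a_1$ has slope in $I$. After multiplying both by a large integer, $i_0+j_0$ and $i_1+j_1$ are positive, and $(L+1,S+\xi_1)$ also has slope in $I$. Consider the set of concatenations
\[
W'=W_0^{i_0}W_1^{i_1}\ \cup\ W_0^{i_0+j_0}W_1^{i_1+j_1}.
\]
This is a block system: its cuts are the places where a block from $W_1$ is followed by one from $W_0$. Its lengths are $L$ and $L+1$, and the corresponding sums of $\phi$ are $S$ and $S+\xi_1$.

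So $D=D(W')$ is a cylinder of $\TT_h$ on which all integrals of $\phi$ lie in $I$. By Lemma~\ref{coinv},
\[
[\phi]-\xi_1[1]=(S-\xi_1L)\big([1_{B_L}]+[1_{B_{L+1}}]\big).
\]
This lies in $t\G_X$, because $t$ divides both $L$ and $S$.
\end{proof}

\begin{theorem}\label{dim}
Let $M\subset\mathbb R\times\Zh$ be meager. For generic $X\in\TT_h$, there is $(\alpha,\xi)\notin M$ with $\alpha$ irrational such that integration is an isomorphism of ordered groups with unit from $\G_X$ onto $\G(\alpha,\xi)$.
\end{theorem}

\begin{proof}
Cover $M$ by countably many nowhere dense sets, one of which is $\{0\}\times\Zh$. A generic $X$ is minimal and has a unique invariant measure $\mu$. It also lies in a cylinder given by Lemma~\ref{box} for each $\phi$, each $t_0$, and each of these sets. The set $\{0\}\times\Zh$ shows that integration is injective on $\G_X$. Varying $t_0$ shows that
\begin{equation}\label{cyclic}
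\G_X=\Z[1]+t\G_X\qquad\text{for all }t\in\N.
\end{equation}
By Lemmas~\ref{blocks} and~\ref{coinv}, we may also assume that each finite subset of $\G_X$ lies in a subgroup with two generators. So $\G_X$ has rank at most two.

We next claim that
\begin{equation}\label{indiv}
j[1]\in t\G_X\quad\text{implies}\quad t\mid j.
\end{equation}
Indeed, suppose that $j=t\phi+\psi\circ\sigma-\psi$. Sum this identity along the closed paths of a Rauzy graph of $X$ of large level. We find that $t$ divides $j\ell$ for the length $\ell$ of every closed path. The graph is primitive, so $t\mid j$.

Let $A$ be the set of points with a fixed letter of $X$ at coordinate $0$, and put $\alpha=\mu(A)\in(0,1)$. If $\alpha=j/t$, then $j[1]=t[1_A]$ by injectivity, which contradicts \eqref{indiv}. So $\alpha$ is irrational.

By \eqref{cyclic} and \eqref{indiv}, for each $t$ there is a unique residue $\xi_t$ modulo $t$ with $[1_A]-\xi_t[1]\in t\G_X$. These residues are compatible and define $\xi\in\Zh$. Since $[1_A]\notin\Z[1]$, the second alternative of Lemma~\ref{box} always applies to $1_A$. Hence $(\alpha,\xi)\notin M$.

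As $\G_X$ has rank at most two, every integral has the form $(a+b\alpha)/t$. By injectivity, such a number is the integral of a class exactly when $a[1]+b[1_A]\in t\G_X$. By \eqref{indiv}, this happens exactly when $t$ divides $a+b\xi_t$. The image of $\G_X$ is therefore $\G(\alpha,\xi)$, and the orders agree by (F1).
\end{proof}

\begin{corollary}\label{mcgTT}
A generic subshift in $\TT_h$ has trivial mapping class group.
\end{corollary}

\begin{proof}
By Theorem~\ref{dim}, a generic subshift has no nonzero infinitesimals. Countable subsets of $\TT_h$ are meager, so the result follows from (F2) and Theorems~\ref{strict} and~\ref{aut}.
\end{proof}

\end{document}
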